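# Residual orientations and the group law on homotopy obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a projective module of rank $n$ over a $d$-dimensional regular ring containing a field of characteristic different from 2. Mandal and Mishra proved that the homotopy obstruction set of $P$ is an abelian monoid when $2n\ge d+2$. We give a short proof from Nakayama's lemma, the Chinese remainder theorem and prime avoidance. It works over every noetherian ring of dimension $d$. It also shows that the monoid is always a group, which answers their question. The same method proves their splitting theorem and their comparison with the Euler class group, with Gabber's presentation lemma as the only substantial outside input.

## 1. Introduction

Rings are commutative and noetherian. Throughout, $A$ has finite dimension $d$, and $P$ is a finitely generated projective $A$-module of rank $n$. The unit ideal has infinite height.

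A (local) *orientation* is a pair $x=(I,\omega)$, where $I$ is an ideal and $\omega:P\to I/I^2$ is onto. Its *support* is $|x|=V(I)$, and its *height* is that of $I$. A *lift* of $x$ is a map $f:P\to I$ inducing $\omega$. The lift *generates* $x$ if $f(P)=I$, and $x$ is *global* if it has a generating lift. We write $\varnothing=(A,0)$.

Orientations $x,y$ with ideals $I,J$ are *disjoint* if $I+J=A$. The Chinese remainder theorem then gives an orientation $x\sqcup y$ with ideal $IJ$, whose lifts are the common lifts of $x$ and $y$.

An orientation over an $A$-algebra $R$ means one for $P_R=P\otimes_AR$. A *homotopy* is an orientation $H$ over $A[T]$. The *homotopy obstruction set*
$$\pi=\pi_0(\mathcal{LO}(P))$$
is the set of orientations over $A$, modulo the equivalence relation generated by $H(0)\sim H(1)$. It has distinguished elements $e_0=[(0,0)]$ and $e_1=[\varnothing]$. It also has an involution $\Gamma$, whose construction we recall in Section 3.

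**Theorem A.** *Suppose $2n\ge d+2$. There is a unique operation $+$ on $\pi$ such that*
$$[x]+[y]=[x\sqcup y]\qquad\text{whenever $x$ and $y$ are disjoint.}\tag{1}$$
*It makes $\pi$ an abelian group with zero $e_1$, and $a+\Gamma a=e_0$ for all $a\in\pi$. If $P\cong Q\oplus A$, then $e_0=e_1$.*

Call $A$ *essentially smooth* over a field if it is a localization of a smooth finitely generated algebra over that field. The Euler class group $E(P)$ is recalled in Section 5.

**Theorem B.** *Suppose $A$ is essentially smooth over an infinite field and $2n\ge d+3$.*

1. *An orientation $x$ of height at least $n$ is global if and only if $[x]=e_0$.*
2. *$P\cong Q\oplus A$ for some $Q$ if and only if $e_0=e_1$.*
3. *There is a natural isomorphism $E(P)\cong\pi/\mathbb Ze_0$. In particular, $E(P)\cong\pi$ if $P\cong Q\oplus A$.*

### Previous results

The main theorem of Mandal and Mishra [MM, Theorem 6.5] is Theorem A with "monoid" in place of "group", for regular rings containing a field of characteristic different from 2. They obtain a group when $e_0=e_1$, and in [MM2] when $n=d$. Both papers ask whether $\pi$ is always a group.

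Their proof identifies $\pi$ with homotopy classes of points on a quadric. It then uses orthogonal groups and a quadratic version of Lindel's theorem to replace a chain of homotopies by a single homotopy. For free $P$, the group law was constructed in [MM1] and, for smooth algebras, by Asok and Fasel using motivic homotopy theory [AF]; see also [As].

Over infinite perfect fields of characteristic different from 2, Theorem B is [MM, Theorem 4.3, Corollary 4.6, Theorem 7.3], with part 3 restricted to $P\cong Q\oplus A$. That proof uses both the quadratic Lindel theorem and Bhatwadekar and Keshari's solution of Nori's homotopy question [BK, Theorem 4.13].

### What is new

Sections 2 and 3 give a complete, elementary proof of Theorem A. The idea is to define the sum using residual orientations. Any choice of disjoint residuals at the ends of two homotopies extends across them, so chains of homotopies never have to be shortened. This removes the quadrics, the orthogonal groups and Lindel's theorem, together with the hypotheses they require. Inverses follow from one identity between residuals.

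Sections 4 and 5 prove Theorem B and are not needed for Theorem A. They include a short proof of the Bhatwadekar–Keshari theorem in the form we need. No result of [MM] or [BK] is assumed. We do not treat the supplementary results of [MM, §§7.1–7.2].

Residual ideals and moving lemmas are standard in Euler class theory [BS2], and the involution is from [MM1, MM]. Lemma 1 is a form of the general position theorem of Serre and Eisenbud–Evans [EE]. Separating first two maps and then two homotopies is Borsuk's idea for cohomotopy groups, which also underlies [AF].

## 2. Residuals and general position

We work over an $A$-algebra $R$, writing $P$ for $P_R$ and $P^*$ for its dual. For an element $f$ of a finitely generated projective module, $Z(f)\subseteq\operatorname{Spec}R$ denotes its zero locus. The dimension of a set of primes is the supremum of the lengths of chains in it.

The lifts of $x=(I,\omega)$ form a coset of $I^2P^*$. Conversely, an ideal $I$ and a map $f\in P^*$ with $I=f(P)+I^2$ define an orientation, written $(I,f)$. Base change along $R\to S$ sends it to $(IS,f\otimes S)$.

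Let $f$ lift $x$. By Nakayama's lemma there is $s\in I$ with $(1-s)I\subseteq f(P)$. The ideal $I'=f(P)+(1-s)R$ satisfies
$$I+I'=R,\qquad II'=f(P).\tag{2}$$
These equations determine $I'$. Indeed, if $I''$ also satisfies them, then $I'=I'(I+I'')\subseteq I''$, and symmetrically. Moreover $I'=I'(I+I')=f(P)+I'^2$. So
$$x^f:=(I',f)$$
is an orientation, the *residual* of $x$ with respect to $f$. Equations (2) and their uniqueness give three rules.

* **(R1)** $|x^f|=Z(f)\setminus|x|$ and $(x^f)^f=x$. Also, $f$ generates $x$ if and only if $x^f=\varnothing$, or equivalently $x=\varnothing^f$.
* **(R2)** Taking residuals commutes with base change.
* **(R3)** If $f$ lifts $x\sqcup y$, then $x^f=(x\sqcup y)^f\sqcup y$.

**Lemma 1.** *Let $M$ be a projective $R$-module of rank $r$, let $\mathfrak a$ be an ideal, and let $Y_1,\dots,Y_m\subseteq\operatorname{Spec}R$ be locally closed. Every coset of $\mathfrak aM$ contains an element $g$ such that, for each $j$, every prime of*
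$$(Z(g)\cap Y_j)\setminus V(\mathfrak a)$$
*is the top of a chain of length $r$ in $Y_j$. In particular, this set is empty if $\dim Y_j<r$, and otherwise has dimension at most $\dim Y_j-r$.*

*Proof.* Start with any $g$ in the coset. Cover the complement of $V(\mathfrak a)$ by finitely many sets $D(a)$ with $a\in\mathfrak a$ and $M_a$ free. Adding an element of $aM$ to $g$ does not change $Z(g)$ outside $D(a)$. We may therefore treat these sets one at a time: it suffices to obtain the condition on one $D(a)$ by such an addition.

Choose $u_1,\dots,u_r\in aM$ forming a basis of $M_a$, and let $g_1,\dots,g_r\in R_a$ be the coordinates of $g$. Successively choose $c_i\in R$ so that $g_i+c_i$ lies in none of the finitely many minimal primes of the sets
$$Y_{j,i-1}=Y_j\cap D(a)\cap V(g_1+c_1,\dots,g_{i-1}+c_{i-1}).$$
To do this, list those primes so that none contains an earlier one, and start with $c_i=0$. Go through the list. Whenever $g_i+c_i$ lies in the current prime, add to $c_i$ an element that lies in all the earlier primes but not in the current one.

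Every prime of $Y_{j,i}$ now strictly contains a prime of $Y_{j,i-1}$. Hence $g+\sum c_iu_i$ has the required property on $D(a)$. ∎

**Lemma 2.**

*(a) Let $H$ be an orientation over $R[T]$. Any lifts $f_0,f_1$ of $H(0),H(1)$ are the values at $0,1$ of a lift of $H$.*

*(b) Suppose $\dim R<2n$ and $t\in R$. Let $x_1,\dots,x_m$ be orientations over $R$ with lifts $f_1,\dots,f_m$. There are lifts $g_i\equiv f_i\pmod t$ such that the sets $W_i=|x_i^{g_i}|\cap D(t)$ are pairwise disjoint and consist of primes of height at least $n$.*

*Proof.* (a) Write $H=(J,F)$. The difference $f_i-F(i)$ lies in $J(i)^2P^*$, so it equals $D_i(i)$ for some $D_i\in J^2P^*[T]$. Take $F+(1-T)D_0+TD_1$.

(b) Let $I_i$ be the ideal of $x_i$. Choose the $g_i$ in turn by Lemma 1, with $\mathfrak a=tI_i^2$ and the sets $\operatorname{Spec}R,W_1,\dots,W_{i-1}$. By (R1), $W_i=Z(g_i)\setminus V(\mathfrak a)$. Its primes have height at least $n$, so $\dim W_i<n$. The earlier $W_j$ also have dimension less than $n$, so $W_i$ misses them. ∎

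## 3. Proof of Theorem A

**The involution.** Put $\Gamma[x]=[x^f]$. To see that this is well defined, let $H$ be a homotopy and let $f_0,f_1$ be any lifts of its ends. Extend them to a lift $F$ by Lemma 2(a). Then $H^F$ is a homotopy from $H(0)^{f_0}$ to $H(1)^{f_1}$. Constant $H$ gives independence of the lift, and general $H$ gives independence of the representative. By (R1), $\Gamma^2=1$.

**The sum.** Given $x,y$, use Lemma 2(b) with $t=1$ to choose lifts $f,g$ with disjoint residuals. Put
$$[x]*[y]=[x^f\sqcup y^g].$$
To see that this is well defined, let $H,K$ be homotopies. For $i=0,1$, let $f_i,g_i$ be any lifts of $H(i),K(i)$ with disjoint residuals. Since $\dim A[T]=d+1<2n$, Lemma 2 with $t=T(1-T)$ gives lifts $F,G$ with these end values whose residuals do not meet on $D(t)$. They do not meet on $V(t)$ either, by the choice of the end values. So $H^F\sqcup K^G$ is a homotopy from
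$$H(0)^{f_0}\sqcup K(0)^{g_0}\quad\text{to}\quad H(1)^{f_1}\sqcup K(1)^{g_1}.$$
As before, this gives independence of the lifts and of the representatives.

Now define
$$a+b=\Gamma a*\Gamma b.$$
If $x,y$ are disjoint and $f,g$ are any lifts, then $(x^f)^f=x$ and $(y^g)^g=y$ are disjoint. Hence
$$[x]+[y]=[x^f]*[y^g]=[x\sqcup y],$$
which is (1).

**The monoid axioms.** Any finitely many classes $a_i$ have pairwise disjoint representatives of height at least $n$: apply Lemma 2(b) to representatives of the $\Gamma a_i$. Thus (1) determines $+$. Since $\sqcup$ is commutative and associative with identity $\varnothing$, the operation $+$ is commutative and associative with identity $e_1$.

**Inverses.** Rule (R3) says that
$$\Gamma a=\Gamma(a+b)+b.\tag{3}$$
The residual of $\varnothing$ with respect to the zero map is $(0,0)$, so $\Gamma$ interchanges $e_0$ and $e_1$. Putting $a=e_1$ in (3) gives $e_0=\Gamma b+b$. Putting $a=e_0$ gives
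$$e_1=\Gamma(e_0+b)+b,$$
so every $b$ has an inverse.

Finally, if $f:P\to A$ is onto, then $\varnothing^f=\varnothing$, and hence $e_0=\Gamma e_1=e_1$. ∎

## 4. Lifting a homotopy

Theorem B rests on the following statement. Over infinite perfect fields it is due to Bhatwadekar and Keshari [BK].

**Theorem C.** *Suppose $A$ is essentially smooth over an infinite field $k$ and $2n\ge d+3$. Let $H$ be a homotopy of height at least $n$, and let $f$ generate $H(0)$. Then $H$ has a generating lift whose value at $0$ is $f$.*

Our proof keeps the outline of [BS1, BK]: localize, subtract, and patch. Lemma 4 is a variant of theorems of Mandal [M] and Mandal–Sridharan [MS]. Step 1 is the subtraction principle of [BS2], with a dimension count in the manner of Plumstead [Pl]. Étale presentations were used in the local case by Mandal and Varma [MV], following Lindel. Step 4 is Quillen–Vaserstein patching [Q]. The simplification is that residuals let us patch by substitution, without gluing modules or splitting automorphisms.

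We quote one geometric result.

**Gabber's presentation lemma** [CHK, Theorem 3.1.1]. *Let $X$ be a smooth irreducible affine variety of dimension $\delta$ over an infinite field. Let $Z\subsetneq X$ be a reduced closed subscheme and $p\in Z$. There are an open neighbourhood $U$ of $p$, an affine open $V\subseteq\mathbb A^{\delta-1}$, and an étale map*
$$\varphi=(\psi,v):U\to V\times\mathbb A^1$$
*which maps $Z\cap U$ isomorphically onto a closed subscheme $Z'$ finite over $V$, and satisfies $\varphi^{-1}(Z')=Z\cap U$.*

### 4.1. Substitution

**Lemma 3.** *Let $L=(J,F)$ be an orientation over $R[\lambda]$, and put $K=J\cap R$. If $u,u'$ lie in an $R$-algebra $S$ and $u-u'\in K^2S$, then $L(u)=L(u')$.*

*Proof.* The two ideals contain $KS$ and agree modulo $KS$, so they are equal. The two lifts agree modulo $K^2S$, hence modulo the square of that ideal. ∎

Call a set of primes *thin* if it is covered by finitely many locally closed sets of dimension at most $n-2$. When we apply Lemma 1 to a thin set, we apply it to the sets in such a cover.

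**Lemma 4.** *Suppose $P_R=Q\oplus R$. Let $L$ be an orientation over $R[\lambda]$ whose ideal contains a monic polynomial, and suppose the image $C$ of $|L|$ in $\operatorname{Spec}R$ is thin. Let $f$ lift $L(0)$, put $z=L(0)^f$, and let $t\in R$. If $C$ misses $|z|\cup V(t)$, then $L$ has a lift $\Phi\equiv f\pmod{t\lambda}$ whose residual is the constant orientation $z$.*

*Proof.* Let $J$ be the ideal of $L$ and $\mu\in J$ a monic polynomial. Choose a lift
$$F=(F',F'')\in Q^*[\lambda]\oplus R[\lambda],\qquad F(0)=f.$$
Adding $\lambda^N\mu^2$ to $F''$, for large $N$, makes $F''$ monic. Then $V(F'')$ is finite over $\operatorname{Spec}R$, so its part over $C$ is thin. Apply Lemma 1 to $F'$, with rank $n-1$ and $\mathfrak a=\lambda J^2$. We may thus assume that every zero of $F$ over $C$ lies in $V(\lambda J)$. On $V(\lambda)$ the support of $L^F$ is $|z|$, which misses $C$. Hence $|L^F|$ has no point over $C$.

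Let $J'$ be the ideal of $L^F$, and put $K=J\cap R$ and $K'=J'\cap R$. Both $J$ and $J'$ contain the monic polynomial $F''$. So their zero sets map onto $V(K)=C$ and $V(K')$ respectively. Thus $K$ is comaximal with $K'$ and with $t$.

Choose $b\in tK'^2$ with $1-b\in K^2$. By Lemma 3,
$$L(b\lambda)=L,\qquad L^F(b\lambda)=L^F(0)=z.$$
By (R2), $\Phi=F(b\lambda)$ is the required lift. ∎

### 4.2. Proof of Theorem C

The ring $A$ is a finite product of domains, so we may assume it is a domain. Note that $n\ge2$. Let $J$ be the ideal of $H$ and put $K=J\cap A$. If $K=A$, the constant lift $f$ works, so assume $K\ne A$. We have $\operatorname{ht}K\ge n-1$. Hence $K\ne0$ and $\dim A/K\le d-n+1\le n-2$.

Put
$$B=(1+K)^{-1}A,\qquad R=B[T].$$
Every maximal ideal of $B$ contains $K$. We record three facts.

* **(i)** $P_B\cong Q\oplus B$. Indeed, Lemma 1 gives an element of $P_B^*$ with no zeros on $V(KB)$, and hence with no zeros at all.
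* **(ii)** For $0\ne h\in KB$, the subsets $V(h)$ and $D(h)$ of $\operatorname{Spec}R$ have dimension at most $d$. For $V(h)$ this is clear. Primes in $D(h)$ lie over nonmaximal primes of $B$, so they have height at most $d$.
* **(iii)** A locally closed subset of $\operatorname{Spec}R$ whose primes have height at least $n$ is thin, since $d+1-n\le n-2$.

Call an orientation $x$ over $R$ *based* if $|x|$ is thin and misses $V(T)$.

**Step 1.** *Let $x$ be based and global, and let $z=x^F$ have thin support. Then $z$ has a generating lift congruent to $F$ modulo $T$.*

Let $(G',G'')\in Q_R^*\oplus R$ generate $x$. Adding an element of $(G'')^2Q_R^*$ to $G'$ gives another generating lift. Fix $0\ne h\in K$. Choose this addition by Lemma 1, applied to $V(h)$, $D(h)$, $V(K,T)$ and $|z|$, and put $C=Z(G')$.

Since $d-(n-1)\le n-2$, the set $C\setminus V(G'')$ is thin by (ii). It also misses the thin set $|z|\cup V(K,T)$. Both statements hold for $C\cap V(G'')=|x|$, and therefore for $C$. As $C$ is closed and every closed point of $V(T)$ lies in $V(K,T)$, the set $C$ misses $V(T)$.

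Let $L$ be the orientation over $R[\lambda]$ generated by $(G',G''+\lambda)$. The image of its support is $C$, and
$$L|_{\lambda=0}=x,\qquad L|_{\lambda=1-G''}=\varnothing.$$
Lemma 4 gives a lift $\Phi\equiv F\pmod{T\lambda}$ of $L$ with residual $z$. Its value at $\lambda=1-G''$ generates $z$, by (R1) and (R2).

**Step 2.** *Let $x=(I,\omega)$ be based, of height at least $n$, and let $\mathfrak m$ be a maximal ideal of $B$. There are $s\in B\setminus\mathfrak m$ and an orientation $L$ over $R_s[\lambda]$ such that:*

* *$L|_{\lambda=0}=x$ over $R_s$;*
* *the ideal of $L$ contains a monic polynomial $\mu\in B_s[\lambda]$;*
* *the image $C$ of $|L|$ in $\operatorname{Spec}R_s$ is thin and misses $V(T)$.*

We obtain $L$ by translating $x$ in étale coordinates. Since $n\ge2$, we have $I\cap B\ne0$. Choose $0\ne h\in I\cap KB$.

The ring $B$ is a localization of the coordinate ring of a smooth irreducible affine variety $X$, of dimension $\delta$ say. Shrink $X$ around the point $\mathfrak m$ so that $h$ is a function on $X$, the module $P$ is free, and $x$ comes from an orientation on $X\times\mathbb A^1_T$. Taking the contraction of $I$ as its ideal and shrinking again, we may assume that this orientation has height at least $n$, is empty at $T=0$, and has $h$ in its ideal.

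Apply Gabber's lemma to $Z=V(h)_{\rm red}$ and the point $\mathfrak m$. Since $\varphi$ is étale, it identifies the infinitesimal neighbourhoods of $Z\cap U$ with those of $Z'$. An orientation whose ideal contains $h$ is given by data modulo $h^2$. So, over $U$, our orientation is the pullback of an orientation $x'$ for the free module of rank $n$ on $V\times\mathbb A^1\times\mathbb A^1_T$. The two supports are isomorphic, and $|x'|\subseteq Z'\times\mathbb A^1_T$. Since $Z'$ is finite over $V$, the ideal of $x'$ contains a monic polynomial $\mu_0$ in the middle coordinate, with coefficients in $k[V]$.

Let $L$ be the pullback of $x'$ along
$$(u,\lambda,T)\longmapsto(\psi(u),\,v(u)+\lambda,\,T).$$
Its value at $\lambda=0$ is $x$, and its ideal contains the monic polynomial $\mu(\lambda)=\mu_0(v+\lambda)$.

Let $W$ be the image of $|x'|$ in $V\times\mathbb A^1_T$. It is closed, misses $T=0$, and has dimension at most $\delta+1-n$. The image of $|L|$ in $U\times\mathbb A^1_T$ is $C=(\psi\times1)^{-1}(W)$. The fibres of $\psi$ have dimension at most one and meet $Z$ in finite sets. Therefore
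$$\operatorname{codim}C\ge n-1,\qquad \operatorname{codim}(C\cap V(h))\ge n.$$

Choose $s\notin\mathfrak m$ such that $\operatorname{Spec}B_s$ maps into $U$, and localize. Heights are preserved. Then $C\cap V(h)$ is thin by (iii). The primes of $C\cap D(h)$ have heights between $n-1$ and $d$, by (ii), so this set is thin too.

**Step 3.** *For $x$ and $\mathfrak m$ as in Step 2, there are based orientations $z,y$ such that $z$ is a residual of $x$, $y$ is a residual of $z$, and the ideal of $y$ meets $B\setminus\mathfrak m$.*

Take $s,L,\mu,C$ from Step 2. By (i) and Lemma 2(a), $x$ has a lift $F$ with $F(0):P_B\to B$ onto. The support of $z=x^F$ then misses $V(T)$. By Lemma 1 with $\mathfrak a=TI^2$, we may also assume that $z$ has height at least $n$ and that $|z|$ misses $C$. In particular $z$ is based. Let $I'$ be its ideal.

Lemma 4 over $R_s$, with $t=1$, gives a lift $\Phi$ of $L$ with residual $z$ and value $F$ at $\lambda=0$. Since $\Phi$ and $F$ both lift $z$,
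$$\Phi=F+\sum_{i\ge1}\lambda^iD_i,\qquad D_i\in I'^2P_{R_s}^*.$$
For large $N$ and all $c\in s^NB$, the value $F_1=\Phi|_{\lambda=c}$ therefore lies in $F+sI'^2P_R^*$. So $F_1$ lifts $z$ over $R$. As $B/\mathfrak m$ is infinite, we can choose such a $c$ with $\mu(c)\notin\mathfrak mB_s$.

Put $y=z^{F_1}$. Over $R_s$ we have $y=L|_{\lambda=c}$. On $V(s)$ the supports of $y$ and $x$ agree, because $F_1\equiv F\pmod s$. Hence $|y|\subseteq C\cup|x|$, and $y$ is based. For large $j$, its ideal contains $s^j\mu(c)\in B\setminus\mathfrak m$.

**Step 4.** *Every based orientation $x$ of height at least $n$ is global.*

For $b\in B$, the substitution $T\mapsto bT$ preserves based orientations: the new support lies in $D(b)$, where the substitution is an automorphism. It also commutes with residuals.

Fix $\mathfrak m$ and take $z,y$ from Step 3. By Step 1, if one of $x(bT)$, $z(bT)$, $y(bT)$ is global, then all three are. Choose $t_{\mathfrak m}\in B\setminus\mathfrak m$ in the ideal of $y$. By Lemma 3, $y(bT)$ depends only on $b$ modulo $t_{\mathfrak m}^2$. So whether $x(bT)$ is global depends only on $b$ modulo $t_{\mathfrak m}^2$.

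As $\mathfrak m$ varies, the elements $t_{\mathfrak m}^2$ generate the unit ideal. We can therefore pass from $b=0$ to $b=1$ in finitely many steps, each preserving globality. At $b=0$ the orientation is $\varnothing$, which is global by (i). Hence $x$ is global.

**Step 5.** *Conclusion.*

Over $R$, choose a lift $F$ of $H$ with $F(0)=f$. The support of $x=H^F$ misses $V(T)$. By Lemma 1 with $\mathfrak a=TJ^2R$, we may assume that $x$ has height at least $n$. It is then based, and global by Step 4. By (iii) and Step 1, $H=x^F$ has a generating lift $G$ over $R$ with $G(0)=f$.

This $G$ is already a generating lift over $A_t[T]$ for some $t\in1+K$. Replacing $t$ by $t(2-t)$, we may assume $t\in1+K^2$. Take $b=t^N$, with $N$ so large that
$$G(bT)\in f+tP^*[T].$$
By Lemma 3, $H(bT)=H$. So $G(bT)$ is a generating lift of $H$ on $D(t)$. At a prime containing $t$, both $J$ and the image of $G(bT)$ localize to the unit ideal, because $J$ and $f(P)$ contain $1-t$. Thus $G(bT)$ is a generating lift of $H$ over $A[T]$, with value $f$ at $0$. ∎

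## 5. Proof of Theorem B

**Part 1.** If $f$ generates $x$, then $x=\varnothing^f$, so $[x]=\Gamma e_1=e_0$.

For the converse, call an orientation over $A$ *good* if all its residuals of height at least $n$ are global. The orientation $\varnothing$ is good. We claim that goodness depends only on the class in $\pi$.

Let $H$ be a homotopy with $H(0)$ good. Let $f_1$ be any lift of $H(1)$ whose residual has height at least $n$, and choose such a lift $f_0$ of $H(0)$. Lemma 2, with $t=T(1-T)$, extends them to a lift $F$ such that $H^F$ has height at least $n$. The height condition holds on $D(t)$ by the lemma, and on $V(t)$ by the choice of $f_0,f_1$. Since $H(0)^{f_0}$ is global, Theorem C shows that $H^F$ is global. Hence so is $H(1)^{f_1}$, and $H(1)$ is good. Replacing $T$ by $1-T$ gives the reverse implication, which proves the claim.

Now suppose $x$ has height at least $n$ and $[x]=e_0$. Any residual $x^f$ has class $e_1$, so it is good. Therefore $x=(x^f)^f$ is global.

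**Part 2.** Apply part 1 to $x=\varnothing$.

**Part 3.** An orientation of height at least $n$ is a finite disjoint union of orientations with nonempty connected support, its *components*. By Krull's height theorem, each has height exactly $n$. The group $E(P)$ is generated by the orientations of height $n$ with connected support. Its relations say that the components of a global orientation of height $n$ sum to zero.

For $x$ of height at least $n$, let $\bar x\in E(P)$ be the sum of its components. By Theorem A and part 1, $\bar x\mapsto[x]$ defines a homomorphism
$$\rho:E(P)\longrightarrow\pi/\mathbb Ze_0.$$
It is onto, because every class in $\pi$ has a representative of height at least $n$.

Let $S\subseteq E(P)\times\pi$ be the set of pairs $(\bar x,[x])$, and put $\varepsilon=(0,e_0)$. Since $x\sqcup x^f$ is global, passing to a residual of height at least $n$ replaces $\xi\in S$ by $\varepsilon-\xi$. Doing this twice and using Lemma 2(b), we can represent any two elements of $S$ by disjoint orientations. So $S$ is closed under addition. It contains $0$, hence $\varepsilon$, and hence $-\xi=\varepsilon-(\varepsilon+\xi)$ for every $\xi\in S$. Thus $S$ is a subgroup. It projects onto $E(P)$, since its image contains the generators.

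If $\rho(\alpha)=0$, then $S$ contains $(\alpha,me_0)$ for some integer $m$, and therefore contains $(\alpha,e_0)$. So $\alpha=\bar x$ with $[x]=e_0$. By part 1, $x$ is global, and $\alpha=0$. ∎
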